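# The randomized query complexity of the pointer function, up to constant factors and at every error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radhakrishnan and Sanyal determined the zero-error randomized query complexity of the Göös–Pitassi–Watson pointer function up to polylogarithmic factors. We determine it up to a constant factor. On an $r\times s$ array with $r\ge\log^2 s$ it is $\Theta(r\log s+s\sqrt r)$ cell queries. For the original square function on $N$ bits it is $\Theta(N^{3/4}/\log^{1/4}N)$ bit queries. For $r\ge s^{1/2+\delta}$ we also determine the expected query complexity, up to a constant factor, for every error $\varepsilon\in[0,1/3]$.

## 1. Introduction

Let $r,s\ge2$. An input to the pointer function $\mathrm{GPW}^{r\times s}$ of [1] is an array with $r$ rows and $s$ columns. Each cell holds a value bit and a pointer, which is either a cell or $\bot$. The function equals 1 exactly when:

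- some column has all its value bits equal to 1;
- exactly one cell of this column has a non-null pointer;
- following pointers from that cell for $s-1$ steps visits a cell of value 0 in each of the other columns.

We call this path the *chain*.

Let $R_\varepsilon$ be the least expected number of queries, on the worst input, of an algorithm that errs with probability at most $\varepsilon$ on every input. Thus $R_0$ is the zero-error complexity. We write $\log$ for $\log_2$ and $H_m=\sum_{i=1}^m1/i$.

Fix a constant $0<\delta\le1/2$. We treat two models together, using a parameter $w$.

- **Cell model.** A query returns a whole cell. Put $w=1$ and assume $r\ge\log^2s$.
- **Bit model.** A query returns one bit. A cell consists of its value bit and $O(\log(rs))$ pointer bits, with any fixed decoding onto the set of pointers. Put $w=\log s$ and assume $s^\delta\le r\le s^{1/\delta}$.

Implied constants may depend on $\delta$ and on the constant in the encoding length. They do not depend on $r$, $s$ or $\varepsilon$.

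### Previous results

Mukhopadhyay and Sanyal [2] gave algorithms for the square case. As noted in [3], these extend to $R_{1/3}=\widetilde O(r+s)$ and $R_0=\widetilde O(r+s\sqrt r)$. The main theorem of Radhakrishnan and Sanyal [3] is $R_0=\widetilde\Omega(r+s\sqrt r)$. Explicitly, their proof gives
$$R_0=\Omega\!\left(r+s+\frac{s\sqrt r}{\log^5s}\right).$$
See also the combined journal paper [4]. To my knowledge these are the best previous bounds for this function, and its complexity at intermediate errors was open even up to polylogarithmic factors.

Larger separations between query measures are known for other functions [5, 7, 8]. Blais and Brody [6] obtained a tight dependence on the error for a modified pointer function, with many pointers per cell and a special encoding. Those results do not determine the complexity of the original function.

### New results

**Theorem 1.** In both models,
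$$R_0(\mathrm{GPW}^{r\times s})=\Theta\big(r\log s+s\sqrt{wr}\big).$$

**Theorem 2.** Suppose also that $r\ge s^{1/2+\delta}$. Let $0<\varepsilon\le1/3$ and $L=\log(1/\varepsilon)$. In both models,
$$R_\varepsilon(\mathrm{GPW}^{r\times s})=\Theta\left((r+ws)\log s+\min\left\{s\sqrt{wr},\ \frac{rL}{\log\!\big(2+\frac{rL}{ws\log s}\big)}\right\}\right).$$

For $r=s$ the theorems give the following values.

| Error | Cell queries | Bit queries |
|---|---|---|
| $1/3$ | $\Theta(s\log s)$ | $\Theta(s\log^2s)$ |
| $2^{-s^\alpha}$, fixed $0<\alpha\le1/2$ | $\Theta(s^{1+\alpha}/\log s)$ | $\Theta(s^{1+\alpha}/\log s)$ |
| $0$ | $\Theta(s^{3/2})$ | $\Theta(s^{3/2}\sqrt{\log s})$ |

So the lower bound of [3] for the square Boolean function improves by a factor of $\log^{11/2}s$, and this is optimal. The bound also extends to algorithms that err. In the square cell model, $R_\varepsilon=\Theta(R_0)$ exactly when $\log(1/\varepsilon)=\Omega(\sqrt s\log s)$. I do not claim constant-factor bounds outside the stated ranges of $r$.

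### Methods

The algorithms in Section 2 build on three ideas from [2]: sparsifying by sampling, testing whether one of two columns reaches the other, and abandoning a path that eliminates columns too slowly.

Section 4 follows [3] in stitching unread cells into a chain. It replaces their separate blocks for different scales by one construction that serves all scales. The resulting packing problem is solved with Haxell's alternating-tree method [9], using a degree bound as in Annamalai [10].

Sections 3 and 5 give two further lower bounds. All proofs are self-contained.

## 2. Algorithms

Both algorithms maintain a set of *live* columns, initially all columns. Its size is $m$. After each step, columns in which a zero has been seen are deleted.

If an all-ones column is found, we evaluate the function with $O(w(r+s))$ further queries and halt. If $m\le1$, we read the value bits of the remaining column, if any, and reject unless it is all ones. In the analysis, halting counts as deleting all live columns.

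A *trace* from a cell reads its value. If the value is 0, the trace reads the pointer and continues from the target. It stops at a 1, at a null pointer, or when a specified stopping rule applies.

A *pair test* picks two distinct live columns uniformly and runs a trace from each of their $2r$ cells. It *succeeds* if one of the two columns is all ones, or if a trace from one finds a zero in the other. Otherwise it *fails*.

**Lemma 3.** If a pair test succeeds with probability $\pi$, it deletes at least $\pi m/4$ columns in expectation.

*Proof.* Let $N(j)$ be the set of other live columns in which the traces from column $j$ find zeros. If $j$ is all ones, let $N(j)$ contain all other live columns. Counting ordered pairs gives $\pi m(m-1)\le2\sum_j|N(j)|$. So the average of $|N(j)|$ is at least $\pi(m-1)/2\ge\pi m/4$. ∎

**Proposition 4.** $R_0=O(r\log s+s\sqrt{wr})$.

*Proof.* Repeat the following round, where $m$ is the number of live columns at its start.

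1. Sample $u=\lceil\sqrt{wrs/m}\rceil$ independent uniform value bits in each live column.
2. If more than $m/2$ columns survive, run a pair test on the survivors, stopping each trace after $s$ cells. Reject if the test fails.

On a 1-input, take two columns that both contain zeros. The one that comes earlier on the chain reaches the later one. So the test cannot fail, and the algorithm never errs.

A failed test halts the algorithm. By Lemma 3, step 2 therefore deletes an expected fraction of at least $\max(\pi/4,1-\pi)\ge1/5$ of the survivors. Hence the number $m_i$ of live columns after $i$ rounds satisfies $\mathbb E m_i\le s(4/5)^i$.

A column with $z$ zeros survives step 1 with probability at most $e^{-uz/r}$, and $ze^{-uz/r}\le r/u$. So the survivors contain at most $mr/u$ zeros in expectation. Step 2 runs only when there are more than $m/2$ survivors, so in expectation it starts at most $4r/u$ traces at zeros. The expected cost of the round is
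$$O(mu+r+wsr/u)=O(r+\sqrt{wrsm}).$$
Summing over rounds gives
$$O\Big(\sum_{i\ge0}\big[r\min\{1,s(4/5)^i\}+s\sqrt{wr}\,(4/5)^{i/2}\big]\Big)=O(r\log s+s\sqrt{wr}).$$
This absorbs the final $O(w(r+s))$ queries, since $w\le\log s$ and $w=O(r)$. ∎

**Proposition 5.** For every real $D\ge16$ and integer $a\ge1$, there is an algorithm with expected cost $O(r(a+\log s)+Dws\log s)$ that never accepts a 0-input and rejects each 1-input with probability at most $(4/D)^a$.

*Proof.* At the start of each step put $g=\lceil Ds/m\rceil$. A trace stops after its $i$-th cell if $i\ge gy$, where $y$ is the number of distinct live columns in which this trace has found zeros. The live set is updated only at the end of the step.

With probability $1/r$, the step is a pair test. Otherwise it is a single trace from a uniform cell of a uniform live column. Reject when the number of failed tests exceeds the number of successful tests by $a$.

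*Cost.* A trace that finds zeros in $y$ live columns costs $O(1+wgy)$. Let $\bar y$ be the average of $y$ over all starting cells in live columns. Given the past, a step has expected cost $O(1+wg\bar y)$. The number $\Delta$ of columns it deletes has expectation at least $\bar y/2$. So its expected cost is
$$O\big(1+Dws\,\mathbb E[\Delta/m]\big).$$
On every run, $\sum\Delta/m\le H_s$. By Lemma 3 the expected number of successful tests is at most $4H_s$. The expected number of tests is therefore at most $a+8H_s$, and the expected number of steps is at most $r(a+8H_s)$. The cost bound follows.

*Error.* Fix a 1-input and a live set. Call a live column *bad* if it contains a zero and the trace from its chain cell stops before the end of the chain. Such a trace covers a segment of the chain with $y$ live columns and at least $gy$ cells.

Take the segment of the first bad column on the chain, then that of the first bad column after this segment, and so on. These segments are disjoint and cover all bad columns. So there are at most $s/g\le m/D$ bad columns.

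A test can fail only if it picks a bad column, which has probability at most $2/D$. Let $c$ be the number of failures minus the number of successes. Since
$$\frac2D\cdot\frac D4+\frac4D\le1,$$
the process $(D/4)^c$ is a nonnegative supermartingale starting at 1. It reaches $(D/4)^a$ with probability at most $(4/D)^a$. ∎

## 3. Scrambled inputs

In Sections 3–5, fix an algorithm with error at most $\varepsilon\le1/3$ and expected cost at most $R$ on every input. In the bit model, fix one encoding of each pointer.

A *template* is an input, and we call its cells *slots*. A slot containing $(1,\bot)$ is *blank*. To *scramble* a template, permute the slots of each column uniformly and independently, updating pointers accordingly. This preserves the value of the function.

A cell is *read* when any part of it is queried. A cell is *exposed* if it has been read or is the target of a read cell. A read is *blind* if the cell was not yet exposed.

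The *history* records the full contents of all read cells and the slot names of all exposed cells. It is used only in the analysis. Given the template, the algorithm's coins and the history, the unexposed slots of each column are uniformly arranged in its unexposed cells.

**Lemma 6.** Distinguish at most $k$ slots in each column of a template. Consider the first $T$ queries on the scrambled template.

(a) The expected number of blind reads of distinguished slots is at most $6kT/r$.

(b) In the bit model, suppose $k\le rs^{-\gamma}$ with $\gamma>0$. With probability at least $1-2^{-T}$, at most $\lceil3T/(\gamma\log s)\rceil$ distinguished slots are read.

*Proof.* (a) This is a standard count; compare [6]. While a column has at most $r/2$ exposed cells, a blind read in it finds a distinguished slot with probability at most $2k/r$. At most $2T$ cells are exposed in total, so at most $4T/r$ columns ever pass this threshold. Each of them contributes at most $k$ further reads.

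(b) Fix the coins and put $M=\lceil3T/(\gamma\log s)\rceil$. The truncated decision tree has at most $2^T$ leaves. Each leaf reads at most $T$ cells, and these have at most $2^T$ subsets. Any fixed $M$ cells all hold distinguished slots with probability at most $(k/r)^M\le2^{-3T}$. Take a union bound. ∎

**Proposition 7.** $R=\Omega(r\log s)$.

*Proof.* Order the columns uniformly at random. Give the first slot of each column value 0, and link these slots into a path in that order. Leave all other slots blank and scramble.

This is a 0-input, and flipping the value of the head of the path gives a 1-input. So the algorithm reads the head with probability at least $1/3$. In particular $R\ge1/3$. By Markov's inequality, it reads the head within $T=\lceil6R\rceil$ queries with probability at least $1/6$.

Call a read a *record* if it finds a path slot that precedes all path slots read before. Records are blind, so by Lemma 6(a) the first $T$ queries contain at most $6T/r$ records in expectation.

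Let $m$ be the number of columns preceding the latest record, with $m=s$ initially. Condition on the coins, the row permutations, and the order from position $m+1$ onward. These determine which cell, if any, is the next record. The first $m$ columns are still uniformly ordered. Thus a record replaces $m$ by a uniform element of $\{0,\dots,m-1\}$.

Since $\frac1m\sum_{i=0}^{m-1}H_i=H_m-1$, each record decreases $H_m$ by 1 in expectation. The expected number of records is therefore $H_s-\mathbb EH_{m_{\rm final}}\ge H_s/6$. Hence $T\ge rH_s/36$. ∎

**Conventions for Sections 4 and 5.** Assume that $s$ is sufficiently large. Put $T=\lceil100R\rceil$ and consider only the first $T$ queries. On every 0-input, the algorithm rejects within these queries with probability at least $2/3-1/100$.

Put $M=T$ in the cell model. In the bit model put $M=\lceil3T/(\gamma\log s)\rceil$ with $\gamma=\delta/5$. By Proposition 7, $T=\Omega(r\log s)$. So in both models $M=O(T/w)$ and $2^{-T}=o(1)$.

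## 4. The main lower bound

**Proposition 8.** There is a constant $c>0$ such that, if $R\le cs\sqrt{wr}$, then
$$\varepsilon\ge\frac1{2s}\,(2rs^2)^{-2T/r}.$$

Throughout this section let
$$n=\lfloor s/3\rfloor,\qquad k=\lceil20\sqrt{r/w}\rceil.$$
For large $s$ we have $n\ge1024$ and $20\log s\le k\le r/2$. In the bit model we also have $k\le rs^{-\gamma}$.

### 4.1 The template

An *arc* is a set $I(x,\ell)=\{x,\dots,x+\ell-1\}\subseteq\mathbb Z_n$ with $1\le\ell\le n$.

**Lemma 9.** There are points $x_{j,t}\in\mathbb Z_n$, for $j\in[s]$ and $t\in[k]$, with the following properties.

(a) Let $B\subseteq[s]$ be nonempty. Let $U$ be a union of at most $8|B|$ arcs, with $|U|\le n/16$. Then fewer than $k|B|/2$ pairs $(j,t)\in B\times[k]$ have $x_{j,t}\in U$.

(b) Let $j_1,\dots,j_b$ be distinct, and let $\ell_1\ge\dots\ge\ell_b\ge1$ be integers with sum at most $n/512$. Then there are at most $kb/4$ pairs $(i,t)$ such that $I(x_{j_i,t},\ell_i)$ meets $I(x_{j_h,t},\ell_h)$ for some $h<i$.

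*Proof.* Choose the points independently and uniformly.

For fixed $B$ and $U$ with $|B|=b$, property (a) fails with probability at most $2^{kb}16^{-kb/2}=2^{-kb}$. There are at most $s^{17b}$ choices of $(B,U)$.

For (b), reveal the points in order of increasing $i$. Each pair $(i,t)$ has the stated intersection with conditional probability at most
$$\frac1n\sum_{h<i}(\ell_h+\ell_i)\le\frac2n\sum_h\ell_h\le2^{-8}.$$
So (b) fails with probability at most $2^{kb}(2^{-8})^{kb/4}=2^{-kb}$. There are at most $s^{2b}$ choices of columns and lengths.

Finally, $\sum_{b\ge1}2s^{17b}2^{-kb}\le\sum_{b\ge1}2s^{-3b}<1$. ∎

Fix such points. Split the columns into sets $V,W_0,W_1$, where each $W_i$ is identified with $\mathbb Z_n$. Then $|V|\ge s/3$. Put $\sigma(j)=1$ for $j\in W_0$, and $\sigma(j)=0$ for all other columns.

The template has the following slots of value 0. All other slots are blank.

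- Each column $x$ of $W_i$ has $k$ *track slots*. Its $t$-th track slot points to the $t$-th track slot of column $x+1$ of $W_i$.
- Every column $j$, including those in $W_0\cup W_1$, has $k$ *entry slots*. Its $t$-th entry slot points to the $t$-th track slot of column $x_{j,t}$ of $W_{\sigma(j)}$.

Every column contains a zero, so this is a 0-input.

For $1\le\ell\le n$, the *piece* $(j,t,\ell)$ is the path consisting of the $t$-th entry slot of column $j$ and the next $\ell$ track slots. Its *owner* is $j$, its *arc* is $I(x_{j,t},\ell)$, and its *end* is its last slot. It visits $\ell+1$ distinct columns.

### 4.2 Packing pieces

**Lemma 10.** Suppose
$$\Lambda:=2T/r+4M/k\le n/1024.$$
Let $S$ be a set of slots containing at most $M$ track slots. Let $A$ be a set of at most $2T/r$ columns. Then one can choose a piece owned by each $j\in A$ so that all ends lie outside $S$ and the arcs are pairwise disjoint in $\mathbb Z_n$.

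*Proof.* **Step 1: short candidates.** Start at the target of the $t$-th entry slot of $j$. Let $d_{j,t}$ be the number of consecutive track slots from there that lie in $S$, capped at $n$. Let $d_j$ be the $\lceil k/2\rceil$-th smallest of $d_{j,1},\dots,d_{j,k}$. We claim that
$$\sum_jd_j\le4M/k.\tag{1}$$

Suppose not. Then there are distinct columns $j_1,\dots,j_b$ and integers $\ell_1\ge\dots\ge\ell_b\ge1$ with $\ell_i\le d_{j_i}$ and
$$\sum_i\ell_i=\lfloor4M/k\rfloor+1\le n/512.$$
Let $g_i$ count the $t$ for which $d_{j_i,t}\ge\ell_i$ and $I(x_{j_i,t},\ell_i)$ misses $I(x_{j_h,t},\ell_h)$ for all $h<i$. The pairs counted give disjoint sets of track slots in $S$, so $M\ge\sum_ig_i\ell_i$.

For each $i$, at least $k/2$ values of $t$ have $d_{j_i,t}\ge\ell_i$. Applying Lemma 9(b) to each prefix gives $g_1+\dots+g_h\ge kh/4$ for all $h\le b$. With $\ell_{b+1}=0$, summation by parts yields
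$$M\ge\sum_{h=1}^b(\ell_h-\ell_{h+1})(g_1+\dots+g_h)\ge\frac k4\sum_i\ell_i>M.$$
This contradiction proves (1).

The *candidates* of $j\in A$ are the pieces $(j,t,d_{j,t}+1)$ with $d_{j,t}\le d_j$. There are at least $k/2$ of them. Since $d_j<n$, their ends lie outside $S$. Their arcs have length at most $\lambda_j:=d_j+1$, and $\sum_{j\in A}\lambda_j\le\Lambda$. In the rest of the proof, two candidates *meet* if their arcs do.

**Step 2: an extension property.** We prove the following statement.

> $(*)$ Let $B\subseteq A$ be nonempty. Let $\mathcal D$ be a family of at most $4|B|$ candidates, with at most three per owner. Then some candidate owned by a column of $B$ meets no member of $\mathcal D$.

Put $h=\lfloor2\Lambda/|B|\rfloor$ and $B'=\{j\in B:\lambda_j\le h\}$. Then $|B'|\ge|B|/2$. Extend every arc of $\mathcal D$ backwards by $h$ positions, and let $U$ be the union of the extended arcs. There are at most $8|B'|$ of them, and
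$$|U|\le3\Lambda+4|B|h\le11\Lambda\le n/16.$$
The columns of $B'$ own at least $k|B'|/2$ candidates. By Lemma 9(a), the arc of one of them starts outside $U$. This arc has length at most $h$, so it meets no member of $\mathcal D$.

**Step 3: augmentation.** A *packing* of $A'\subseteq A$ consists of one candidate for each column of $A'$, no two of which meet. Suppose $A'$ has a packing but $A'\cup\{j_0\}$ has none, where $j_0\in A\setminus A'$. It suffices to derive a contradiction.

A *state* is a packing $P$ of $A'$ together with candidates $c_1,\dots,c_m$, where $m\ge0$, subject to the conditions below. Here $Y_i$ is the set of members of $P$ that meet $c_i$, and $Y_{<i}=Y_1\cup\dots\cup Y_{i-1}$.

1. The owner of $c_i$ is $j_0$ or the owner of a member of $Y_{<i}$.
2. The candidate $c_i$ meets none of $c_1,\dots,c_{i-1}$ and no member of $Y_{<i}$.
3. No column owns more than two of the $c_i$.
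4. Every $Y_i$ is nonempty.

By condition 2 the sets $Y_i$ are disjoint. There are finitely many states. Choose one whose signature $(|Y_1|,\dots,|Y_m|,\infty)$ is lexicographically least.

Let $B_0$ consist of $j_0$ and the owners of the members of $\bigcup_iY_i$. Then $|B_0|=1+\sum_i|Y_i|>m$. Let $B$ be the set of columns of $B_0$ that own fewer than two of the $c_i$. Then $|B|\ge|B_0|-m/2\ge|B_0|/2$.

The family $\mathcal D=\{c_1,\dots,c_m\}\cup\bigcup_iY_i$ has at most $2|B_0|\le4|B|$ members, with at most three per owner. By $(*)$, some candidate $c$ with owner in $B$ meets no member of $\mathcal D$. If $c$ met a member of $P$, appending $c$ would give a state with a smaller signature. So $c$ meets no member of $P$.

If $j_0$ owns $c$, then $P\cup\{c\}$ is a packing of $A'\cup\{j_0\}$, a contradiction. Otherwise the owner of $c$ has its member of $P$ in some $Y_i$. Replace that member by $c$. The result is again a packing of $A'$. Since $c$ meets none of $c_1,\dots,c_m$, the sets $Y_1,\dots,Y_{i-1}$ are unchanged and $Y_i$ loses one member. There are two cases.

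- If $Y_i$ is still nonempty, the new packing with $c_1,\dots,c_i$ is a state with a smaller signature, a contradiction.
- If $Y_i$ is now empty, then $c_i$ meets neither the new packing nor $c_1,\dots,c_{i-1}$. By condition 1 we may repeat the replacement argument with $c_i$ in place of $c$ and with the shorter list $c_1,\dots,c_{i-1}$.

The list gets shorter with each repetition, and the sets $Y_h$ of its remaining members keep their original sizes. So we eventually reach one of the two contradictions. ∎

A piece from Lemma 10 may pass through the owner of another piece. The use of two sets $W_0,W_1$ lets us remove these overlaps.

**Lemma 11.** Under the hypotheses of Lemma 10, there is a family of at most $|A|$ pieces, with owners in $A$ and ends outside $S$, that visit pairwise disjoint sets of columns and together visit every column of $A$.

*Proof.* Take the pieces from Lemma 10. Call $j'\in A$ the *parent* of $j\in A$ if the piece of $j'$ has a track slot in column $j$. The arcs are disjoint, so each column has at most one parent.

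Columns of $V$ have no parent. Every cycle of the parent map therefore alternates between $W_0$ and $W_1$, and so has even length. Each component of the parent graph is either a tree with one parentless vertex, or has one cycle and no parentless vertex. We can thus colour $A$ black and white so that parentless columns are black and every other column differs in colour from its parent.

Keep the pieces of the black columns. No black column has a black parent, so these pieces visit disjoint sets of columns. Every white column is visited by the piece of its black parent. ∎

### 4.3 Proof of Proposition 8

Run the algorithm on the scrambled template, and let $S$ be the set of slots read. Since $T=O(cs\sqrt{wr})$ and $M=O(T/w)$, each of $kT/r$, $T/r$ and $M/k$ is $O(cs)$. Choose $c$ so small that $\Lambda\le n/1024$ and $6kT/r\le s/300$.

No pointer leads to an entry slot, so entry slots are first read blindly. By Lemma 6(a) and Markov's inequality, with probability at least $99/100$ fewer than $s/3$ entry slots are read. In the bit model, apply Lemma 6(b) to the track slots. We conclude that with probability at least $1/2$ all of the following hold:

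- the algorithm rejects within $T$ queries;
- $S$ contains at most $M$ track slots;
- some column of $V$ has no entry slot in $S$.

Call such a run *good*.

Independently of the run, modify the template as follows.

1. Choose a uniform column $j^*\in V$ and make all its slots blank.
2. Draw $\lfloor2T/r\rfloor$ independent items, each uniform among all pieces and one dummy symbol. If the pieces drawn share a column or visit $j^*$, discard them all.
3. In every column other than $j^*$ that no retained piece visits, choose a uniform slot and give it value 0. Regard it as a one-slot path.
4. Concatenate all the pieces and one-slot paths by redirecting the pointers at their ends. Let the first slot of $j^*$ point to the start of the resulting path.

The result $Z$ is always a 1-input.

Fix a good run. We bound from below the probability that $Z$ agrees with the template on $S$.

With probability at least $1/s$, step 1 chooses a column with no entry slot in $S$. We number the slots so that the first slot of each column is an entry slot. Then no slot of $S$ in column $j^*$ is changed.

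Let $A$ be the set of columns other than $j^*$ that have more than $r/2$ slots in $S$. Then $|A|\le\lfloor2T/r\rfloor$. The family given by Lemma 11 avoids $j^*$, because $j^*\in V\setminus A$. There are $skn+1\le rs^2$ possible items, so step 2 produces this family with probability at least $(rs^2)^{-2T/r}$. The ends of its pieces lie outside $S$.

Each column $j$ handled in step 3 then has $q_j\le r/2$ slots in $S$. All choices in that step avoid $S$ with probability
$$\prod_j(1-q_j/r)\ge4^{-T/r},$$
since $1-z\ge4^{-z}$ on $[0,1/2]$.

So $Z$ agrees with the template on $S$ with probability at least $s^{-1}(2rs^2)^{-2T/r}$. Scramble $Z$ with the same row permutations, and run the algorithm with the same coins. Whenever the original run is good and this agreement holds, the algorithm rejects a 1-input. The scrambled $Z$ is independent of the coins, so this happens with probability at most $\varepsilon$. ∎

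## 5. A sharper bound for nearly linear cost

Proposition 8 gives $\log(1/\varepsilon)=O((R/r)\log(rs))$. This is not tight when $R=s^{1+o(1)}$, and a different distribution handles that range. Put $\eta=\delta/5$.

**Proposition 12.** Suppose $r\ge s^{1/2+\delta}$ and $R\le s^{1+\eta}$. Then $R=\Omega(ws\log s)$, $\varepsilon>0$, and
$$\log(1/\varepsilon)=O\left(\frac Rr\log\Big(2+\frac R{ws\log s}\Big)\right).$$

*Proof.* Set
$$k=\lceil s^{1/2+2\eta}\rceil,\qquad D=\max\Big\{2,\frac{6M}{\eta s\ln s}\Big\}.$$
Then
$$k\le rs^{-\gamma},\qquad kT/r=O(s^{1-2\eta}),\qquad T/k=O(s^{1/2-\eta}).\tag{2}$$

Split the columns into $V$ and $W$ with $|V|=\lceil s/2\rceil$. Choose $j^*\in V$ uniformly and put $V'=V\setminus\{j^*\}$. Let $\nu$ be the distribution that picks a uniform column of $V'$ with probability $\theta$, and otherwise a uniform column of $W$.

If $D>2$, take $\theta=1/D$. If $D=2$, take $\theta=|V'|/(s-1)$, so that $\nu$ is uniform on the columns other than $j^*$. In both cases $\nu(v)\le3/s$ for all $v$, and $\nu(v)\le3/(Ds)$ for $v\in V'$.

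Write $(t,j)$ for slot $t$ of column $j$. For $t\le k$, the slots $(t,\cdot)$ form *layer $t$*. For each $t\le k$ and $j\ne j^*$, give slot $(t,j)$ value 0 and a pointer to $(t,f_t(j))$, where the $f_t(j)$ are independent samples from $\nu$. All other slots are blank. Column $j^*$ is entirely blank, so this is a 0-input. Run the algorithm on its scrambled version.

**Step 1: with probability $1-o(1)$, no layer slot of $j^*$ is read.**

Call a column of $V$ *untouched* if none of its layer slots is exposed.

Given $j^*$, the values $f_t(j)$ in order of reading are independent samples from $\nu$. Pad this sequence with further independent samples if necessary. Each column of $V'$ is missed by the first $M$ samples with probability at least
$$(1-3/(Ds))^M\ge e^{-6M/(Ds)}\ge s^{-\eta}.$$
These events are pairwise negatively correlated. By Chebyshev's inequality, at least $s^{1-\eta}/4$ columns of $V'$ are missed with probability $1-o(1)$.

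By Lemma 6, Markov's inequality and (2), with probability $1-o(1)$ at most $M$ layer slots are read, and at most $m_0:=s^{1-\eta}/8$ of them are read blindly. Hence with probability $1-o(1)$, at least $m_0$ columns stay untouched throughout.

Now condition on a history in which no layer slot of $j^*$ has been read. Then $j^*$ is uniform among the untouched columns. Indeed, $j^*$ must be untouched, and every untouched choice gives the history the same probability: each pointer read contributes the factor $\theta/(|V|-1)$ or $(1-\theta)/|W|$, regardless of that choice. The slot found by the next blind read is conditionally independent of $j^*$.

No pointer leads into $j^*$, so its slots can only be found blindly. While at least $m_0$ columns are untouched, a blind read of a layer slot is in $j^*$ with conditional probability at most $1/m_0$. So a layer slot of $j^*$ is read with probability at most
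$$o(1)+\frac{6kT}{rm_0}=o(1).$$

**Step 2: little of layer 1 is read.**

Renaming the layers, in both the functions $f_t$ and the row permutations, preserves their joint distribution and leaves the scrambled input unchanged. So the expected number of layer-1 slots read is at most $T/k$. By (2), with probability $1-o(1)$ at most $q=s^{1/2-\eta/2}$ are read.

Each of the first $q$ layer-1 pointers read leads to its own slot or to an already exposed slot with conditional probability at most $2q\cdot3/s$. The probability that this ever happens is $O(q^2/s)=o(1)$. If it does not happen, the edges $j\to f_1(j)$ that were read form vertex-disjoint directed paths, each starting at a blind read. By Lemma 6(a), with probability at least $99/100$ there are at most $600T/r$ blind reads in layer 1.

Call a run *good* if:

- it rejects within $T$ queries;
- it does not read slot $(1,j^*)$;
- the layer-1 edges it reads form at most $600T/r$ vertex-disjoint paths, with at most $q$ edges in total.

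A run is good with probability at least $2/3-2/100-o(1)\ge1/2$.

**Step 3: planting a chain.**

Choose an ordering $v_1,\dots,v_{s-1}$ of the columns other than $j^*$, from a distribution specified below. Replace the pointers of layer 1 by the path
$$(1,j^*)\to(1,v_1)\to\dots\to(1,v_{s-1}).$$
This gives a 1-input.

Fix the coins, $j^*$, the row permutations and $f_2,\dots,f_k$. The algorithm is then a decision tree on the pointers of layer 1. A good leaf specifies $e\le q$ edges forming $b\le600T/r$ paths, with $b\le e$. Before planting, the leaf has probability
$$p=\prod_{\text{edges }u\to v}\nu(v).$$
After planting, it is reached whenever each of its paths appears consecutively in the ordering.

*Case $D=2$.* Use a uniform ordering. The leaf is reached with probability at least
$$\frac{(s-1-e)!}{(s-1)!}\ge(s-1)^{-e}=p.$$
Summing over good leaves and averaging gives $\varepsilon\ge1/2$, a contradiction. Therefore $D>2$. This means $M=\Omega(s\log s)$, so $R=\Omega(ws\log s)$.

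*Case $D>2$.* Put $n=\lfloor s/3\rfloor$. Label each of the first $n$ positions independently, by $V'$ with probability $\theta$ and by $W$ otherwise. Fill these positions with uniformly random distinct columns from the indicated sets. Append the unused columns in any order.

The number of ways to place the $b$ paths in disjoint blocks of the first $n$ positions is
$$\frac{(n-e)!}{(n-e-b)!}\ge(s/4)^b.$$
Different placements are disjoint events. The columns on the paths are distinct, so each placement has probability at least $\prod_v\nu(v)$, where the product is over all vertices of the paths. Since $\nu(v)\ge1/(Ds)$ for every $v\ne j^*$, this product is at least $p(Ds)^{-b}$. The leaf is therefore reached with probability at least $p(4D)^{-b}$.

Summing over good leaves and averaging gives
$$\varepsilon\ge\tfrac12(4D)^{-600T/r}.$$
Finally, $D=O(R/(ws\log s))$, and $R/r=\Omega(1)$ by Proposition 7. The stated bound follows. ∎

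## 6. Proofs of the theorems

If $s$ is bounded, the expressions in both theorems are $O(r)$, and Proposition 7 gives the lower bounds. So in the lower bounds we may assume that $s$ is large.

**Proof of Theorem 1.** The upper bound is Proposition 4. When $\varepsilon=0$, the conclusion of Proposition 8 is false, so $R>cs\sqrt{wr}$. Combine this with Proposition 7. ∎

**Proof of Theorem 2.** Put $x=rL/(ws\log s)$.

*Upper bound.* Apply Proposition 5 with
$$D=16\sqrt{2+x},\qquad a=\lceil2L/\log(2+x)\rceil.$$
The error is at most $(2+x)^{-a/2}\le\varepsilon$. Since $\sqrt{2+x}=O(1+x/\log(2+x))$, the cost is
$$O\Big((r+ws)\log s+\frac{rL}{\log(2+x)}\Big).$$
Use this algorithm or that of Proposition 4, whichever is cheaper.

*Lower bound.* Proposition 7 gives $R=\Omega(r\log s)$. We also have $R=\Omega(ws\log s)$: this is immediate if $R>s^{1+\eta}$, and otherwise it follows from Proposition 12.

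If $R>cs\sqrt{wr}$, we are done. Otherwise put $y=R/(ws\log s)$. We claim that
$$L=O\big((R/r)\log(2+y)\big).\tag{3}$$
For $R\le s^{1+\eta}$ this is Proposition 12. For $R>s^{1+\eta}$ we have $y\ge s^\eta/\log^2s$ and $r=O(R)=O(ys^2)$. Hence $\log(rs)=O(\log(2+y))$, and (3) follows from Proposition 8.

Inequality (3) says that $x=O(y\log(2+y))$. Considering $x\le y$ and $x>y$ separately gives $x/\log(2+x)=O(y)$. That is,
$$R=\Omega\Big(\frac{rL}{\log(2+x)}\Big).\qquad∎$$
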